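# Intermittency of Burgers Turbulence in a Large Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tails of the distributions of the velocity derivatives $u^{(k)}=\partial_x^ku$ for the Burgers equation with a Gaussian force of finite correlation length. If the correlation function of the force has a nonzero integral, we prove that
$$-\ln P\big(|u^{(k)}|>{\rm Re}^kU^{k+1}\big)\asymp\ln{\rm Re}+U+U^3/\ln^2\ell ,$$
uniformly in the Reynolds number and the box size $\ell$. The instanton exponent $3/(k+1)$ therefore applies only at $U\gtrsim\ln\ell$. In the infinite-volume limit it is replaced by $1/(k+1)$.

---

The randomly forced Burgers equation
$$\partial_tu+u\partial_xu-\nu\partial_x^2u=\phi \tag{1}$$
is the simplest model of turbulence made of shocks. We take $\phi$ Gaussian, white in time and periodic with period $\ell$:
$$\mathbb E\,\phi(t,x)\phi(t',x')=\delta(t-t')\,\frac1\ell\sum_{q\in2\pi\mathbb Z/\ell,\ q\ne0}\hat\chi(q)e^{iq(x-x')} .$$
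Here $\chi$ is a fixed even Schwartz function with $\hat\chi\ge0$. Omitting $q=0$ means working in the frame of the mean flow, which does not affect the statistics of derivatives. The correlation length of $\chi$ and the frequency $[-\chi''(0)/2]^{1/3}$ are set to unity, so that ${\rm Re}=1/\nu$. We assume ${\rm Re}\ge1$ and
$$D=\int\chi\,dx>0,$$
which holds for every nonnegative $\chi$, a Gaussian for example. We study the stationary solution with zero mean. Its law is unique [1], and hence homogeneous in space.

The gradient distribution was predicted to have a cubic right tail [2] and an algebraic range on the left [3]. For the far left tail, Balkovsky, Falkovich, Kolokolov and Lebedev [4] found a viscous instanton. They obtained
$$\ln P\propto-\big(|u^{(k)}|/{\rm Re}^k\big)^{3/(k+1)}$$
on the infinite line, with $\chi$ entering only through a constant. Chernykh and Stepanov [5] confirmed the case $k=1$ by analyzing the whole instanton for $\chi=(1-x^2)e^{-x^2/2}$, which has $D=0$. Further numerical support was given in [6]. Rigorous estimates give the sharp dependence of the moments on Re in a fixed box [1]. We show here that for $D>0$ the box size cannot be ignored, and that the formula of [4] fails in the infinite-volume limit.

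Below, $c$ and $C$ are positive constants that depend only on $\chi$ and $k$. The sign $\asymp$ means two-sided bounds with such constants, and $\|f\|_n=(\mathbb E|f|^n)^{1/n}$. Put
$$\Phi(U)=U+\frac{U^3}{\ln^2\ell},\qquad W_n=\min\big(n,\ n^{1/3}\ln^{2/3}\ell\big).$$
We prove the following. *For each $k\ge1$ there are $\ell_0,U_0,n_0$, depending only on $\chi$ and $k$, such that for all ${\rm Re}\ge1$ and $\ell\ge\ell_0$*
$$-\ln P\big(|u^{(k)}|>{\rm Re}^kU^{k+1}\big)\asymp\ln{\rm Re}+\Phi(U),\qquad U\ge U_0, \tag{2}$$
$$\|u^{(k)}\|_n\asymp{\rm Re}^k\,W_n^{k+1},\qquad n\ge\max(n_0,\ln{\rm Re}). \tag{3}$$
*For $k=1$, (2) also holds with $-u'$ in place of $|u'|$. Formula (3) holds for the velocity itself, $k=0$, if in addition $n\ge\ln\ell$.*

A rough estimate explains the answer. At scales $R\gg1$ the force looks white in space. Changing the velocity by $\eta$ over a length $R$, within the time $R/\eta$, costs the action $\eta^3/D$. This cost does not depend on $R$, in agreement with the marginal scaling of nonconserved noise in one dimension [7]. By Galilean invariance, $N$ such fluctuations on successive octaves can ride on one another. They produce a jump $U=N\eta$ at the cost $U^3/N^2$. The resulting shock lands near the observation point with probability about $2^{-N}$. Minimizing $N+U^3/N^2$ over $N\lesssim\ln\ell$ gives $\Phi(U)$. The instanton of [4] corresponds to $N\sim1$.

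The proof does not use the saddle-point approximation. We first control the propagator over one time interval, then bound the tails from above, and finally construct the nested fluctuation. The first step adapts the combination of shear invariance and Gaussian concentration used for random surfaces in [8], and scale by scale for curves in a Brownian potential in [9].

From now on, time is counted backwards from the moment of observation. Write $\phi=\partial_xF$ with $F$ periodic and homogeneous, and use the Cole–Hopf substitution $u=-2\nu\partial_x\ln Z$. For an interval $[s',s'+s]$ the Feynman–Kac formula [10] reads
$$Z_{s'}(x)=\int g_s(x-y)\,e^{-A[l_{xy}]/2\nu}Z_{s'+s}(y)\,dy,\qquad A[\psi]=-2\nu\ln\int d\beta\,e^{-\mathcal F[\psi+\beta]/2\nu}. \tag{4}$$
Here $g_s(x)=(4\pi\nu s)^{-1/2}e^{-x^2/4\nu s}$ and $l_{xy}$ is the straight path from $x$ to $y$. The measure $d\beta$ is the law of the Brownian bridge with diffusivity $\nu$, and $\mathcal F[\gamma]=\int F(t,\gamma_t)dt$. We write $\langle\cdot\rangle_\psi$ for the normalized average over $\gamma=\psi+\beta$ with the weight in (4). Three properties will be used.

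(i) The law of $A[\psi_0+\cdot\,]$ does not depend on the path $\psi_0$, because $F$ is white in time and homogeneous.

(ii) Since $\hat\chi$ is bounded and decays rapidly, the variance of $F(t,x+d)-F(t,x)$ per unit time is at most $C\Gamma(d)$, where $\Gamma(d)=\min(d,d^2)$, uniformly in $\ell$. By Minkowski's inequality, the same bound holds for the difference of the averages of $F$ over two distributions that can be coupled with mean distance $d$.

(iii) The kernel $K$ in (4) satisfies $K(x,y)K(x',y')\ge K(x,y')K(x',y)$ for $x<x'$ and $y<y'$. This is the Karlin–McGregor theorem [11], extended to white forcing by smoothing in time. Hence $A[l_{xy}]-xy/s$ has nonpositive mixed differences, and the law of $\gamma_t$ increases stochastically with each endpoint.

Suppose $t$ divides the interval into parts $t_1,t_2$, and put $G=t_1t_2/s$. Let $\psi$ be the tent function of height $\lambda G$ with its peak at $t$. Shifting $\beta$ by $\psi$ gives $2\nu\ln\langle e^{\lambda\beta_t/2\nu}\rangle_l=\lambda^2G/2+A[l]-A[l+\psi]$. For $\lambda>0$ it follows that
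$$2\nu\ln\big\langle e^{\lambda|\beta_t|/2\nu}\big\rangle_l\le2\nu\ln2+\frac{\lambda^2G}2+\max_\pm\big|A[l\pm\psi]-A[l]\big|. \tag{5}$$

We can now bound the fluctuations of $A$. Let $p\ge2$, $R^2\ge\nu s$ and $Q\equiv\sqrt{ps\Gamma(R)}\le c_0R^2/s$, where $c_0$ is small. We claim that, for $|\psi|\le R$,
$$\|A[\psi]-A[0]\|_p\le CQ,\qquad\Big\|\sup_{|x|\le R}\big|A[l_{x0}]-A[0]\big|\Big\|_p\le CQ, \tag{6}$$
and the same for $l_{0y}$.

The proof uses Pisier's inequality [12]. For a function $f$ of a Gaussian field $F$, with values in a finite-dimensional normed space, the $L^p$ norm of $f-\mathbb Ef$ is at most $\pi/2$ times that of the derivative of $f$ along an independent copy $F'$. The derivative of $A[\psi]$ is $\langle\mathcal F'[\gamma]\rangle_\psi$, and $\mathbb EA[\psi]$ does not depend on $\psi$.

Put $b=\sup_t\|\langle|\beta_t|\rangle_0\|_p$, which is finite because $\mathcal F$ has bounded variance. Properties (i) and (ii) give
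$$\|A[\psi]-A[0]\|_p\le C\sqrt{ps\Gamma(R+2b)}\le CQ(1+2b/R).$$
Jensen's inequality and (5) with $\lambda=R/s$ then give $b\le2R+Cc_0(R+2b)$. Thus $b\le CR$, and the first bound in (6) follows.

For the second bound, let $\bar\gamma_t(x)=\langle\gamma_t\rangle_{l_{x0}}$ and $\Delta_t=\bar\gamma_t(R)-\bar\gamma_t(-R)$, so that $\|\Delta_t\|_p\le CR$. At fixed $F$ the process $x\mapsto\langle\mathcal F'\rangle_{l_{x0}}$ is Gaussian. By (ii) and (iii), the variances of its increments are bounded by the increments of the increasing function $C\int\min(1,\Delta_t)\bar\gamma_t(x)dt$. Sudakov–Fernique comparison with Brownian motion and Gaussian concentration [13] bound the conditional $L^p$ norm of its oscillation by $C[p\int\Gamma(\Delta_t)dt]^{1/2}$. Pisier's inequality on finite sets of points $x$, together with continuity in $x$, completes (6).

Next, fix a velocity $\eta$ with $\eta^2s\ge\nu$. Let $Y$ be the smallest number such that
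$$|A[l_{xy}]-A[0]|\le\eta(|x|+|y|)+\eta^2s\,Y\quad\text{for all }x,y. \tag{7}$$
We claim that
$$P(Y>\zeta)\le C\eta^{-3}\exp\big(-c\eta^3\zeta-c\eta^2/s\big),\qquad\zeta\ge1. \tag{8}$$

Take $R\ge\eta s$ and cut the square $|x|,|y|\le R$ by $O(R/\eta s)$ lines $y={\rm const}$, spaced at most $\eta s/6$ apart. By (iii), $A[l_{xy}]-A[l_{0y}]$ lies between its values on the two neighboring lines, up to an error $\eta R/6$. Apply (6) on each line and on the axis $x=0$, with $p=c_1\eta^2\max(R,1)/s$, so that $Q=\sqrt{c_1}\,\eta R$. For small $c_1$, Markov's inequality gives $|A[l_{xy}]-A[0]|\le\eta R/2$ on the square, except with probability $C(R/\eta s)e^{-p}$. This statement is trivial when $p<2$. If the bound holds for all $R=2^i\zeta\eta s$, $i\ge0$, then $Y\le\zeta$. Summing over $i$ proves (8).

We now introduce the quantity that will be followed from scale to scale. Let $M_s(x)$ be the median of the probability measure $\mu_{s,x}(dy)\propto g_s(x-y)Z_s(y)dy$, and put
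$$v_s(x)=\frac{x-M_s(x)}{s}.$$
This is a forecast of $u(x)$ made a time $s$ in advance. Since $M_s$ increases with $x$,
$$v_s(x')-v_s(x)\le(x'-x)/s\qquad(x'\ge x). \tag{9}$$

We call an interval $[s,2s]$ a *stage*. To each stage we attach a velocity $\eta$ with $\mathcal E\equiv\eta^2s\ge\nu$, and the length $\rho=4\eta s$. Suppose that $v_{2s}(x)\ge v$. Measure the positions $y$ at time $2s$ and $z$ at time $s$ from the *reference line* $x-vt$. Then $\mu=\mu_{2s,x}$ gives weight at least $1/2$ to $y\le0$. By (7) in the frame of this line, the kernel of the stage is a constant times the heat kernel times $e^{-a/2\nu}$, where
$$|a(z,y)|\le\eta(|z|+|y|)+\mathcal EY. \tag{10}$$
Multiplying the Gaussian factors shows that $\mu_{s,x-\rho}$ is proportional to
$$m(\cdot)=\int\mu(dy)\int g_{s/2}(\xi)\,d\xi\;e^{-(2\eta y+a)/2\nu}\,\mathbf 1(z\in\cdot),\qquad z=\frac{y-\rho}2+\xi .$$
In these variables $|a|\le\frac32\eta|y|+\eta|\xi|+\mathcal E(2+Y)$. For all real $z_0$ and all $z_1\ge0$ we obtain
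$$\begin{aligned}2\nu\ln m(z>z_0)&\le C\mathcal E(1+Y)-\min(\eta z_0,7\eta z_0),\\ 2\nu\ln m(z\le-z_1)&\ge-C\big[\mathcal E(1+Y)+z_1^2/s\big].\end{aligned} \tag{11}$$
For the first line, bound the indicator by $e^{\eta(z-z_0)/2\nu}$ when $y>0$ and by $e^{7\eta(z-z_0)/2\nu}$ when $y\le0$. The terms in $y$ cancel, leaving a Gaussian integral. For the second line, keep only $y\le0$ and $-z_1-\sqrt{\nu s}\le\xi\le-z_1$.

Taking $z_1=0$ and $z_0=C\eta s(1+Y)$ locates the new median:
$$v_{2s}(x)\ge v\quad\Longrightarrow\quad v_s(x-\rho)\ge v-C\eta(1+Y). \tag{12}$$
By reflection, $v_{2s}(x)\le v$ implies $v_s(x+\rho)\le v+C\eta(1+Y)$. These implications are deterministic. They apply to any nonzero $Z_{2s}\ge0$ of at most exponential growth.

We chain the stages along the times $s_j=2^j\tau$. One of these times, $s_*$, separates *short* stages from *long* ones. For the short stages, $s_j<s_*$, we always choose
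$$\eta_j=\eta_*(s_j/s_*)^{1/4}+(\nu/s_j)^{1/2},\qquad\eta_*^2\ge\max(1,s_*).$$
By (8), all their $Y_j$ are at most 1, except with probability $C\exp(-c\eta_*^2/s_*)$. Summing over the short stages gives
$$\sum\eta_j\le C\big(\eta_*+\sqrt{\nu/\tau}\big),\qquad\sum\rho_j\le C\big(\eta_*s_*+\sqrt{\nu s_*}\big). \tag{13}$$

We turn to the upper bound on the tails. The idea is that a large drop of the velocity must be compensated by a rise, and a large rise needs an exponentially long distance. Let $\tau=\nu/U^2$, $r=\nu/U$ and $1\le N\le U$. We claim that
$$P\big(v_\tau(d)-v_\tau(0)>C_1U\big)\le Ce^{-cU^3/N^2},\qquad0<d\le2^N. \tag{14}$$

Let $s_*$ be the first $s_j\ge N/U$. Take $\eta_*=U$, and take $\eta_j=\eta=U/N$ on the long stages. Let $J$ be the largest index for which $\Sigma=\sum_{j<J}\rho_j\le d/2$. By (9),
$$v_{s_J}(d-\Sigma)-v_{s_J}(\Sigma)\le8\eta_J\le16U .$$
Apply (12) repeatedly from $\Sigma$ to $0$, and its mirror image from $d-\Sigma$ to $d$, each time with $v$ equal to the current forecast. Each reference line is determined by the earlier forcing, so by (i) the bound (8) holds conditionally on that forcing. There are at most $N$ long stages, and for each of them the conditional mean of $e^{c\eta^3Y_j}$ is at most $e^{C\eta^3}$. Hence their $Y_j$ sum to at most $CN$, except with probability $e^{-N\eta^3}$. Together with (13), the total loss in (12) is at most $CU$. This proves (14).

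We now pass from rises to drops and show that
$$P\big(|v_\tau(d)-v_\tau(0)|>2C_1U\big)\le C(1+d/r)\,e^{-c\Phi(U)},\qquad0<d\le1. \tag{15}$$
If $U\ge\log_2\ell$, take $N=\log_2\ell$. A drop over $d$ is a rise over $\ell-d$, so (14) gives (15). In this case the bound holds for every $d$ and without the factor $1+d/r$.

If $U<\log_2\ell$, then $\Phi(U)\le CU$, and we take $N=U$. Consider the points $0,d,\dots,Id$ with $I\le2^U$. Let $\mathcal N$ count the steps on which $v_\tau$ drops by more than $2C_1U$. Except with probability $CI^2e^{-cU}$, no rise between two of these points exceeds $C_1U$. In that case
$$v_\tau(Id)-v_\tau(0)\le(\mathcal N+1)C_1U-2\mathcal NC_1U .$$
The left side has zero mean by homogeneity, and it never exceeds $Id/\tau$ by (9). Averaging gives
$$\mathbb E\mathcal N/I\le1/I+C(1+d/r)I^2e^{-cU}.$$
The choice $I=\lceil e^{c'U}\rceil$ with small $c'$ completes (15).

It remains to restore the forcing during the last interval $[0,\tau]$. By (15), $M_\tau(r)-M_\tau(-r)\le Cr$ except with probability $Ce^{-c\Phi}$. Condition on this event and write $M=M_\tau(0)$. Since $\mu_{\tau,\pm r}\propto e^{\pm y/2r}\mu_{\tau,0}$, the definition of the median gives $\int e^{|y-M|/2r}\mu_{\tau,0}(dy)\le C$. By (4),
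$$u(x)=\frac{x-M}\tau-2\nu\partial_x\ln\tilde Z,\qquad\tilde Z(x)=\int\mu_{\tau,0}(dy)\int d\beta\;e^{x(y-M)/2r^2-X},$$
where $X=(\mathcal F[l_{xy}+\beta]-\mathcal F[l_{0M}])/2\nu$.

At $x=0$ the Gaussian variable $X$ has variance at most $CU^{-3}(|y-M|+\max|\beta|)/r$, by (ii). Each $r^i\partial_x^iX$ with $1\le i\le k+1$ has variance at most $CU^{-3}$. Take $p=cU^3$ with $c$ small, so that $\|e^{\pm X}\|_{2p}\le e^{(|y-M|+\max|\beta|)/4r}$. The inequalities of Minkowski and Hölder give $\|r^i\tilde Z^{(i)}(0)\|_p\le C$, and Jensen's inequality gives $\|1/\tilde Z(0)\|_p\le C$. Hence, except with total probability $Ce^{-c\Phi(U)}$,
$$|u(0)-v_\tau(0)|\le CU,\qquad|u^{(k)}(0)|\le C\nu r^{-k-1}=C\,{\rm Re}^kU^{k+1}. \tag{16}$$
Since $\Phi(\lambda W_n)\ge\lambda n$ for $\lambda\ge1$, integrating the tails (15) and (16) yields, for $n\ge1$,
$$\|u^{(k)}\|_n\le C\,{\rm Re}^kW_n^{k+1},\qquad\|u(d)-u(0)\|_n\le CW_n. \tag{17}$$
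The second bound holds for $d\le1$ if $n\ge\ln{\rm Re}$, and for every $d$ if $n\ge\ln\ell$.

The energy balance gives $\nu\,\mathbb Eu'^2\le C$. Therefore
$$\mathbb E(u^{(k)})^2=|\mathbb E\,u'u^{(2k-1)}|\le C\,{\rm Re}^{2k-1/2}.$$
For $U\ge U_0$ the probability in (2) is thus at most ${\rm Re}^{-1/2}$. By (16) it is also at most $e^{-c\Phi(U)}$. This proves the upper bound on the probability in (2).

We come to the lower bound. We shall add to the force a sequence of kicks that builds a strong shock, and then compute its cost. A *kick* in the stage $[s,2s]$ is the addition of $V(t,z)/\epsilon s$ to $F$ during $s\le t\le(1+\epsilon)s$. With $z$ measured from the reference line, we require
$$|V(t,z)-V_0(z)|\le\eta|z|/4+\mathcal E,\qquad|V_0'|\le B\eta,\qquad\epsilon=(20B)^{-2}, \tag{18}$$
for some function $V_0$ and some $B\ge1$. Let $\eta$ and $\eta s$ exceed a large constant.

*We claim that the kick replaces $a$ by $V_0(z)+a'$, where $a'$ obeys (10) with $Y$ replaced by a variable $Y'$. This variable does not depend on $V$ or $V_0$, and $\mathbb EY'\le C_2$ with $C_2$ independent of $B$.*

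Indeed, along $\gamma=l_{zy}+\beta$ we have, during the kick,
$$|V(t,\gamma_t)-V_0(z)|\le\eta|z|/4+\mathcal E+2B\eta\epsilon(|z|+|y|)+2B\eta|\beta_t| .$$
By the inequalities of Jensen and Hölder, the last term changes $a$ by at most the time average of (5), with $\lambda=2B\eta$ and $G\le\epsilon s$. The first two terms on the right of (5) total at most $2\mathcal E$. To the third we apply (7) with $\eta/10$, around the paths $0$ and $\pm\psi$. It is at most
$$\tfrac15\eta(|z|+|y|)+\mathcal E(Y+Y_++Y_-)+\max_\pm|A[\pm\psi]-A[0]| .$$
The variables $Y,Y_\pm$ have bounded means by (8). The last term has mean at most $C\mathcal E$, by (6) with $R=\eta s$ and $p=2$. We bound the original $a$ with $\eta/10$ as well. The coefficients of $|z|$ and of $|y|$ then add up to less than $\eta$, which proves the claim.

Call a stage *quiet* if $Y'\le4C_2$ both for its reference line and for the mirror image of that line in $x=0$. This has probability at least $1/2$. For a quiet stage with $v_{2s}(x)\ge v$, the two bounds (11) give an increasing function $\Lambda(h)\ge2$, independent of $B$, such that for $h\ge0$
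$$\sup_{z\le-(h+1)\eta s}V_0\le\inf_{z>-h\eta s}V_0-\Lambda(h)\mathcal E\quad\Longrightarrow\quad\text{the median of }\mu_{s,x-\rho}\text{ lies at }z\le-h\eta s. \tag{19}$$
If only the part of $Z_s$ to the left of some point $z_2>-h\eta s$ is kept, the infimum need only be taken up to $z_2$.

We now arrange the kicks. Take an integer $N\ge1/\kappa$ and a velocity $\eta\ge\eta_1$. The small constant $\kappa$ and the large constants $\eta_1,R_0$ will be fixed along the way. Put
$$U=\kappa N\eta,\qquad\tau=\nu/U^2,\qquad r=\nu/U .$$
Let $s_*$ be the first $s_j\ge R_0/\eta$, and let $T=2^Ns_*$. Use $\eta_*=\eta$ on the short stages and the velocity $\eta$ on the long ones. Define points $x_s$ by $x_\tau=r$ and $x_{2s}=x_s+\rho$. By (13), $x_s\le C_3\eta s$ for $s\ge s_*$, with an absolute constant $C_3$. Fix, in this order,
$$\Lambda=\Lambda(5),\qquad H=4\Lambda+2C_3,\qquad\Lambda'=\Lambda(H+3C_3),\qquad B=\max(3\Lambda',C_3).$$
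Let $S(z)$ equal 1 for $z\le-1$ and 0 for $z\ge0$, and let it be linear in between.

The nonnegative variable $M_{2T}(x_{2T})-M_{2T}(-x_{2T})$ has mean $2x_{2T}$. It is therefore at most $4x_{2T}$ with probability at least $1/2$. Condition on such a past. Choose a Galilean frame, coinciding with the original one at time 0, in which both medians lie in $[-2x_{2T},2x_{2T}]$. Then $v_{2T}(x_{2T})\ge-x_{2T}/2T$, and the mirror inequality holds too. We use this bound as $v$ for the stage $[T,2T]$. All reference lines below are deterministic in this frame.

The first kick, in the stage $[T,2T]$, splits the solution in two. It depends on a parameter $\theta\in[-1,1]$:
$$V(x)=-\Lambda'\eta^2T\left[(2+\theta)\,S\Big(H+\frac x{\eta T}\Big)+(2-\theta)\,S\Big(H-\frac x{\eta T}\Big)\right]. \tag{20}$$
We take for $V_0$ this function as seen from the reference line at time $T$. The motion of the line during the kick contributes at most $BC_3\epsilon\mathcal E\le\mathcal E/2$ to (18).

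The next $N$ kicks, in the stages with $s=T/2^i$, $i=1,\dots,N$, accelerate the two parts towards each other. The reference line is $x_{2s}-(H+i-1)\eta t$. The kick is the well
$$V_0(z)=-\Lambda\mathcal E\,S(5+z/\eta s), \tag{21}$$
carried along this line, plus its mirror image in $x=0$. The mirror well stays at least $(H-2C_3)\eta s=4\Lambda\eta s$ from the line. It is therefore covered by the term $\eta|z|/4$ in (18).

Two adjustments turn these kicks into admissible realizations of the force. First, bring each well linearly back to zero over a length $\eta s$, at the distance $8B\eta s$ beyond its ramp, and extend the result periodically. All wells lie in $|x|\le C\eta T\le CR_02^N$. If $2^N\le\sqrt\ell$ and $\ell\ge\ell_0$, these changes are again covered by the term $\eta|z|/4$.

Second, convolve with a fixed Schwartz function of unit integral whose Fourier transform is supported where $\hat\chi\ge D/2$. This changes $V$ by at most $CB\eta$, which is below $\mathcal E/2$ when $R_0$ is large. Thus (18) holds in every kicked stage, and so does its mirror image.

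The added force $f$ has the squared Cameron–Martin norm
$$\mathcal S=\int dt\,\frac1\ell\sum_{q\ne0}\frac{|\hat f(t,q)|^2}{\hat\chi(q)}\le\frac CD\sum_{\rm kicks}\frac{\eta^2\cdot\eta s}{\epsilon s}\le CN\eta^3. \tag{22}$$
This is the only place where $D>0$ is needed.

Now suppose that the $N+1$ kicked stages are quiet. Split $Z_T=Z_T^-+Z_T^+$ into its parts on $x\le0$ and $x>0$, and evolve each part by the linear formula (4). Let $v^-$ be the forecast built from $Z^-$. By (19) and (20), $v_T^-(x_T)\ge H\eta$ for every $\theta$. For $\theta=1$ the same bound holds for the whole of $Z_T$.

By (19) with $h=5$, each kick (21) raises the bound by $\eta$. Suppose also that $Y_j\le1$ in the short stages, whose reference lines we draw with the lower bounds guaranteed by (12). Then (12) and (13) give
$$v_\tau^-(r)\ge v\equiv N\eta-C(\eta+U)\ge(1/\kappa-2C)\,U .$$

For the last interval $[0,\tau]$, use (7) with the velocity $U$ and the reference line $r-vt$, and suppose that $Y\le1$. With $\mu=\mu_{\tau,r}$ built from $Z^-$,
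$$Z_0^-(r+x)\propto e^{-vx/2\nu-x^2/4r^2}\int\mu(dy)\,e^{xy/2r^2-a/2\nu},\qquad\frac{|a|}{2\nu}\le\frac{|x|+|y|}{2r}+\frac12 .$$
Put $\mathcal J=\int_{y\le0}e^{|y|/r}\mu(dy)$, so that $\mathcal J\ge1/2$. The integral above is at most $C\mathcal J$ at $x=-r$ and at least $c\mathcal J$ at $x=-3r$. For small $\kappa$ we conclude that
$$Z_0^-(-2r)\ge c\,e^{v/U}Z_0^-(0)\ge16\,Z_0^-(0). \tag{23}$$
Under the mirror assumptions, $Z_0^+(2r)\ge16Z_0^+(0)$.

None of our assumptions on the noise involves $\theta$. For large $\eta_1$, those on $[0,s_*]$ hold with probability at least $1/2$, by (8). Disjoint time intervals are independent, so all the assumptions hold together with probability at least $2^{-N-2}$.

The parameter $\theta$ now serves to place the shock at the origin. Since $Z=Z^-+Z^+$, for each $\theta$ at least one of the inequalities
$$Z_0(-2r)\ge8Z_0(0),\qquad Z_0(2r)\ge8Z_0(0)$$
is true. The first holds at $\theta=1$, where (23) applies to the whole of $Z$. The second holds at $\theta=-1$. Each defines a closed set of $\theta$, so by connectedness both hold at some $\theta$.

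By (4) and (20), $|\partial_\theta\ln Z_0|\le C\eta^2T/\nu$. Both ratios $Z_0(\pm2r)/Z_0(0)$ therefore exceed $e$ on a set of $\theta$ of measure at least $c\nu/\eta^2T$. On that set
$$\int_{-2r}^{2r}\frac{2r-|x|}{4r^2}\,[-u'(x)]\,dx=\frac\nu{2r^2}\ln\frac{Z_0(-2r)Z_0(2r)}{Z_0(0)^2}\ge{\rm Re}\,U^2. \tag{24}$$
By Fubini's theorem, there is a fixed $\theta$ for which (24) has probability at least $P_1=c\,2^{-N}\nu/\eta^2T$ in the kicked system. By the Cameron–Martin formula and the Cauchy–Schwarz inequality, its probability without the kicks is at least $P_1^2e^{-\mathcal S}$. Averaging over the past and using (22), we find that in the stationary state
$$P\big(\text{(24) holds}\big)\ge{\rm Re}^{-2}e^{-CN\eta^3}. \tag{25}$$

The theorem follows from (17) and (25). Given $n\ge\max(n_0,\ln{\rm Re})$, choose
$$N=\big\lfloor\min\big(n/\eta_1^3,\ \tfrac12\log_2\ell\big)\big\rfloor,\qquad\eta=(n/N)^{1/3}.$$
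These values are admissible when $n_0$ and $\ell_0$ are large. They give $N\eta^3=n$ and $U\asymp W_n$. By (24), (25), Minkowski's inequality and homogeneity,
$$\|\max(-u',0)\|_n\ge c\,{\rm Re}\,W_n^2. \tag{26}$$

For $k\ge2$, apply Taylor's formula to a finite-difference expression for $u'$ that is exact on polynomials of degree below $k$. This gives
$$\|u'\|_n\le C\big(d^{-1}\|u(d)-u(0)\|_n+d^{k-1}\|u^{(k)}\|_n\big). \tag{27}$$
Take $d=C'\nu/W_n$ with $C'$ large. By (17) and (26), the first term on the right is at most half of the left side. Hence $\|u^{(k)}\|_n\ge c\,{\rm Re}^kW_n^{k+1}$, and (3) is proved for $k\ge1$.

For the velocity, (27) with $k=2$ and $d=c'\nu/W_n$, where $c'$ is small, gives $\|u\|_n\ge cW_n$. The opposite bound for $n\ge\ln\ell$ follows by averaging the second inequality of (17) over $d$, because $u$ has zero mean.

Finally, $W_{2n}\le2W_n$, so (3) and the Paley–Zygmund inequality give
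$$P\big(|u^{(k)}|>c\,{\rm Re}^kW_n^{k+1}\big)\ge e^{-Cn}.$$
By (26) the same holds for $-u'$. Since $W_{\lambda\Phi(U)}\ge\lambda^{1/3}U$ for $\lambda\ge1$, the choice $n=C[\Phi(U)+\ln{\rm Re}]$ gives the lower bound on the probability in (2). The proof is complete.

To sum up, the far tail has two parts when $D>0$. For $|u^{(k)}|\gg{\rm Re}^k\ln^{k+1}\ell$, formula (2) proves the exponent $3/(k+1)$ of [4], and it shows that the coefficient vanishes like $1/\ln^2\ell$. As $\ell\to\infty$ this region moves off to infinity. By (2) the distributions of $u^{(k)}$ form a tight family, and every limit point satisfies
$$-\ln P\big(|u^{(k)}|>w\big)\asymp\ln{\rm Re}+\big(w/{\rm Re}^k\big)^{1/(k+1)},\qquad w\ge C\,{\rm Re}^k .$$
In particular, the left tail of the gradient has the exponent $1/2$ instead of $3/2$. Although the force has a single correlation length, strong shocks are produced far more cheaply by many weak fluctuations on larger scales than by one instanton.

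We have treated integrated tails rather than densities, and we have not computed the constants. Our lower bound does not apply when $D=0$, so there is no conflict with [5].
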